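\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.45cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmnonum}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\fpb}{\overline{\mathbb{F}}_p}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\pr}{\mathsf{pr}}
\newcommand{\sfh}{\mathsf{h}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
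\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tK}{\widetilde{K}}
\newcommand{\tL}{\widetilde{L}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tP}{\widetilde{P}}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\tR}{\widetilde{R}}
\newcommand{\tT}{\widetilde{T}}

\begin{document}

\title[Metaplectic classification without change of weight]{Classifying mod-$p$ representations of metaplectic groups\\ without change of weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a nonarchimedean local field of odd residual characteristic $p$. We give a short proof of the theorem of Kozio\l\ and Peskin which classifies the irreducible admissible genuine mod-$p$ representations of $\widetilde{\mathrm{Sp}}_{2n}(F)$ by supersingular triples. The proof uses no change-of-weight theorem, and does not assume the classification for $\mathrm{GL}_n(F)$. Its main step is a direct criterion for supersingularity in terms of pro-$p$ Iwahori invariants. Irreducibility of the induced representations then follows by Frobenius reciprocity.
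\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context}
Let $F$ be a nonarchimedean local field of odd residual characteristic $p$, and let $\tG$ be the metaplectic double cover of $G=\mathrm{Sp}_{2n}(F)$. Kozio\l\ and Peskin \cite{KP} classified the irreducible admissible genuine $\fpb$-representations of $\tG$ in terms of supersingular representations of Levi subgroups. Their theorem is the metaplectic counterpart of results of Barthel--Livn\'e \cite{BL} for $\mathrm{GL}_2$, Herzig \cite{Her2} for $\mathrm{GL}_n$, Abe \cite{Abe} for split groups, and Abe--Henniart--Herzig--Vign\'eras \cite{AHHV} for all reductive groups.

The proofs in higher rank share one plan. The compact induction of a sufficiently regular weight is compared with a parabolic induction, and a \emph{change-of-weight theorem} is used to reach a regular weight. The latter is the hard step. It has been proved using the Lusztig--Kato formula \cite{Her2,Abe}, using the Bernstein relations \cite{AHHV}, and, most simply, by testing against reducible principal series (\cite[\S6]{AHerV}, \cite[\S3.2]{KP}). In \cite{KP} the last method covers only the short simple roots, and the long one requires a separate computation of a Satake transform. The argument there also relies on the classification for $\mathrm{GL}_n(F)$, the functor of ordinary parts, and a determination of the Hecke eigenvalues of all the representations being classified.

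The purpose of this paper is to prove the same theorem without these ingredients.

\subsection{Main results}
A \emph{supersingular triple} $(\tP^-,\sigma,\tQ^-)$ consists of a standard parabolic subgroup $P=MN$ of $G$, a genuine supersingular representation $\sigma$ of $\tM$, and a parabolic subgroup $Q$ with $P\subset Q\subset P(\sigma)$. Here $P(\sigma)$ is a parabolic subgroup to whose cover $\sigma$ has a canonical extension ${}^e\sigma$; see \S\ref{setup}. Two triples are equivalent when they have the same parabolic subgroups and isomorphic representations. With $\St$ denoting a generalized Steinberg representation, put
$$I(\tP^-,\sigma,\tQ^-)=\Ind_{\tP(\sigma)^-}^{\tG}\big({}^e\sigma\otimes\St_{Q^-}^{P(\sigma)^-}\big).$$

\begin{thmnonum}[Kozio\l--Peskin; Theorem \ref{classn}]
The representations $I(\tP^-,\sigma,\tQ^-)$ are irreducible, admissible and genuine. Every irreducible admissible genuine representation of $\tG$ is isomorphic to one of them, for a supersingular triple which is unique up to equivalence.
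\end{thmnonum}

We prove this for all standard Levi subgroups $\tL$ at once, so the case of the Siegel Levi subgroup $\mathrm{GL}_n(F)$ is part of the conclusion. Supersingularity has the same meaning as in \cite{KP}: it is a condition on the eigenvalues of spherical Hecke algebras. Our main tool converts it into a condition that mentions neither weights nor Satake transforms. For a simple root $\alpha$, call a representation \emph{$\alpha$-ordinary} if the usual contracting Hecke operator attached to $\alpha$ has a nonzero eigenvalue on its pro-$p$ Iwahori invariants. For a connected component $J$ of the Dynkin diagram of $L$, let $H_J$ be the subgroup generated by the corresponding root groups.

\begin{thmnonum}[Theorem \ref{criterion}]
An irreducible admissible genuine representation of $\tL$ is supersingular if and only if no $H_J$ acts trivially on it and it is not $\alpha$-ordinary for any simple root $\alpha$ of $L$.
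\end{thmnonum}

\subsection{Techniques}
We prove exhaustion first and deduce irreducibility from it. There are three steps.

\smallskip\noindent 1.~\emph{Ordinary representations.} A compactness argument shows that an irreducible admissible $\alpha$-ordinary representation is a quotient of a proper parabolic induction (\S\ref{ordinary}).

\smallskip\noindent 2.~\emph{The criterion.} If a representation is not $\alpha$-ordinary for any $\alpha$, then the sum of the translates of a highest weight vector over a large compact unipotent group vanishes. We take a largest group for which the sum does not vanish. The Hecke eigenvalues are then given by a truncation of the constant term of the Satake transform. Modulo $p$, the truncation can lose only one family of terms, attached to the highest root. For the metaplectic factor these terms cancel, because of the Hilbert symbol. For a factor of type $A$ the only exception is the trivial representation (\S\ref{sscriterion}).

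\smallskip\noindent 3.~\emph{Irreducibility.} By the first two steps, an irreducible subrepresentation of $I(\tP^-,\sigma,\tQ^-)$ is the image of a map from a parabolic induction. A computation of Jacquet modules shows that this map is induced from a surjection, so it is surjective (\S\ref{mainresults}).

\smallskip
Apart from the structure theory of $\tG$, the description of weights, and the formal properties of the Satake map, we quote one theorem. It states that the generalized Steinberg representations are irreducible, admissible and distinct (Theorem \ref{steinberg}), and the earlier proofs use it as well. No result proved in \cite{KP} is used.

Several of the ideas have antecedents. For reductive groups, criteria like ours are known as \emph{consequences} of the classification \cite{AHenV,OV}. The vanishing of long Hecke operators, and the filtration of the pro-$p$ Iwahori--Hecke algebra by length, appear in the study of supersingular Hecke modules \cite{Oll,HN,OS}. Proposition \ref{quotient} is a weak form of the adjunction for ordinary parts \cite{Em,Vig}. Its proof is a variant of the localization arguments of \cite{Her2,HV1}, in the spirit of \cite{BK}. Proposition \ref{jacquet} is \cite[Theorem 1.2]{AHenV} in the reductive case. The lifting to characteristic zero in \S\ref{satake} follows \cite{Her1}, and the use of a regular weight in \S\ref{necessity} follows \cite{Her2,HV1}. The fixed point count in Lemma \ref{constant} is a simpler relative of the one in \cite[\S3.1]{KP}. What is new, as far as we know, is the direct proof of the criterion and its use in place of change of weight.

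\section{Notation and Preliminary Results}

Let $\cO$ be the ring of integers of $F$, $\varpi$ a uniformizer, and $\kk\subset\fpb$ the residue field, of order $q$. We write $(-,-)_F$ for the quadratic Hilbert symbol and $\varepsilon:\mu_2\to\fpb^\times$ for the nontrivial character.

\subsection{The group and its cover}
Let $K=\mathrm{Sp}_{2n}(\cO)$, and let $B=TU$ be the standard Borel subgroup. Let $\Phi$ be the root system, $\Pi$ the set of simple roots, and $\alpha_n$ the long simple root. Fix a Chevalley system $u_\beta:F\to U_\beta$. All Levi subgroups are standard. A Levi subgroup $L$ has roots $\Phi_L$, simple roots $\Pi_L$ and Weyl group $W_L$, and we put $U_L^\pm=U^\pm\cap L$. A \emph{component} of $L$ is a connected component of the Dynkin diagram of $\Pi_L$. For $M\subset L$, we let $N_M^L$ be the unipotent radical of the standard parabolic subgroup of $L$ with Levi factor $M$. A superscript minus denotes the opposite subgroup, and $N_0=N\cap K$ for any unipotent group $N$.

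A tilde denotes the preimage under $\pr:\tG\to G$. We use the following standard facts (see \cite[\S\S3, 4, 16]{GG} and \cite{Rao}).
\begin{enumerate}
\item[(C1)] The group $\tT$ is abelian. The cover splits uniquely over $K$, over pro-$p$ subgroups, and over unipotent subgroups.
\item[(C2)] The cover splits over the derived group $\mathrm{SL}_n(F)$ of the Siegel Levi subgroup.
\end{enumerate}
We write $K^*$ for the lift of $K$, and identify pro-$p$ and unipotent subgroups with their lifts. By uniqueness, this identification is compatible with inclusions and with conjugation. In $\tG$, put $w_\beta(a)=u_\beta(a)u_{-\beta}(-a^{-1})u_\beta(a)$ and $\widetilde\beta^\vee(a)=w_\beta(a)w_\beta(-1)$.
\begin{enumerate}
\item[(C3)] If $\beta$ is long, then $\widetilde\beta^\vee(a)\widetilde\beta^\vee(b)=(a,b)_F\,\widetilde\beta^\vee(ab)$.
\end{enumerate}
Conjugating $w_\beta(a)$ by itself gives $w_\beta(a)=u_{-\beta}(-a^{-1})u_\beta(a)u_{-\beta}(-a^{-1})$. Hence
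\begin{equation}\label{rankone}
u_\beta(a)\in K^*\,\widetilde\beta^\vee(a)\,K^*\qquad\text{for }a\notin\cO.
\end{equation}

For $\lambda=\sum_{\alpha\in\Pi}m_\alpha\alpha^\vee\in X_*(T)$, put $t_\lambda=\prod\widetilde\alpha^\vee(\varpi)^{m_\alpha}$. By (C1), this lift of $\lambda(\varpi)$ is central in $\tM$ whenever $\langle\Pi_M,\lambda\rangle=0$. We put $K_L=\tK\cap\tL$ and $K_L^*=K^*\cap\tL$. The pro-$p$ Iwahori subgroup $\cI_L\subset K_L^*$ is the inverse image of $U_L(\kk)$.

For $A\subset\Pi$, let $H_A\subset\tG$ be the subgroup generated by the $U_{\pm\alpha}$ with $\alpha\in A$. If $\alpha_n\notin A$, it is a product of special linear groups, by (C2). If $\alpha_n\in A$, it contains $\mu_2$, by (C3). If $\Pi_L=\Pi_M\sqcup A$ is an orthogonal decomposition, then $H_A$ is normal in $\tL$, commutes with $H_{\Pi_M}$, and satisfies $\tL=\tM H_A$.

\subsection{Representations and weights}\label{weights}
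Representations are smooth, with coefficients in $\fpb$, and are \emph{genuine} if $\mu_2$ acts by $\varepsilon$. We write $\pi\in\Irr(\tL)$ to mean that $\pi$ is an irreducible admissible genuine representation of $\tL$; central elements then act by scalars. Recall that a nonzero representation of a pro-$p$ group has nonzero invariants. It follows that $\pi$ is admissible as soon as $\pi^{\cI_L}$ is finite dimensional, and that a nonzero admissible representation has an irreducible subrepresentation.

For $M\subset L$ and $N=N_M^L$, we write $\Ind_M^L$ for unnormalized induction from $\tM N^-$ to $\tL$. This functor is exact and transitive, and it preserves admissibility and genuineness. Its left adjoint is the functor of $N^-$-coinvariants.

A \emph{weight} of $\tL$ is an irreducible genuine representation of $K_L$. We recall their description \cite[Proposition 2.2, Lemma 2.3]{Her2}. Every weight has the form $V=F_L(\nu)\boxtimes\varepsilon$. Here $\nu\in X^*(T)$ satisfies $0\le\langle\nu,\alpha^\vee\rangle<q$ for $\alpha\in\Pi_L$, and $F_L(\nu)$ is the irreducible algebraic representation of highest weight $\nu$. Adding to $\nu$ an element of $(q-1)X^*(T)$ orthogonal to $\Pi_L^\vee$ does not change $V$. The $U_{L,0}$-invariants of $V$ form the highest weight line. We fix a generator $v$ of this line, and let $v^*$ be the linear form on $V$ giving the coefficient of $v$. The coinvariants $V_{N_0^-}$ are the weight $F_M(\nu)\boxtimes\varepsilon$ of $\tM$. The quotient map $x\mapsto\overline x$ kills the $T$-eigenspaces whose characters lie outside $\nu+\bbZ\Pi_M$.

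\subsection{The Satake map}\label{satake}
The algebra $\cH_L(V)=\End_{\tL}(\ind_{K_L}^{\tL}V)$ is the convolution algebra of compactly supported $K_L$-biequivariant functions $\tL\to\End(V)$. It acts on the right on $\Hom_{K_L}(V,\pi)=\Hom_{\tL}(\ind_{K_L}^{\tL}V,\pi)$. The following facts are formal consequences of the Iwasawa decomposition. They are proved for abstract groups in \cite[\S2]{HV1} and \cite[\S2]{HV2}. The formula
$$\cS_L^M(\varphi)(m)\,\overline x=\sum_{n\in N_0^-\backslash N^-}\overline{\varphi(nm)x}$$
defines algebra homomorphisms $\cS_L^M:\cH_L(V)\to\cH_M(V_{N_0^-})$, which are transitive in $M$. The formula $f_M(\overline x)=f(x)(1)$ defines an isomorphism
$$\Hom_{K_L}(V,\Ind_M^L\rho)\xrightarrow{\ \sim\ }\Hom_{K_M}(V_{N_0^-},\rho),\qquad\text{with }(f\varphi)_M=f_M\,\cS_L^M(\varphi).$$
We put $\cS=\cS_L^T$. Its target is the group algebra of $X_*(T)$, with basis the functions $\tau_\mu$ supported on $K_Tt_\mu$ and equal to $1$ at $t_\mu$.

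Let $\Lambda_L=\{\lambda\in X_*(T):\langle\alpha,\lambda\rangle\le0\text{ for }\alpha\in\Pi_L\}$, and let $\lambda\in\Lambda_L$. The group $L\cap K\cap\lambda(\varpi)^{-1}K\lambda(\varpi)$ is generated by $T\cap K$ and subgroups of root groups. So by (C1), conjugation by $t_\lambda$ takes its lift into $K^*$. There is therefore a function $\delta_\lambda$ on $\tL$, supported on $K_Lt_\lambda K_L$, with
$$\delta_\lambda(\zeta kt_\lambda k')=\varepsilon(\zeta)\qquad(\zeta\in\mu_2,\ k,k'\in K_L^*).$$
Multiplying the usual basis for the linear group (\cite{Her1}, \cite[\S7.3]{HV2}) by these functions gives a basis $(T_\lambda)_{\lambda\in\Lambda_L}$ of $\cH_L(V)$. The function $T_\lambda$ is supported on $K_Lt_\lambda K_L$, and $T_\lambda(t_\lambda)$ is the projection of $V$ onto the sum of the $T$-eigenspaces whose characters $\nu'$ satisfy $\langle\nu'-\nu,\lambda\rangle=0$.

\begin{lemma}\label{coefficient}
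For $u\in U_L\cup U_L^-$ and $\mu\in X_*(T)$, the number $v^*(T_\lambda(ut_\mu)v)$ equals $\delta_\lambda(ut_\mu)$ if $\langle\nu,\mu-\lambda\rangle=0$, and is zero otherwise.
\end{lemma}

\begin{proof}
The representation $F_L(\nu)$ is a quotient of the reduction of the Weyl module of highest weight $\nu$ over $\cO$. The operator $\varpi^{-\langle\nu,\lambda\rangle}\lambda(\varpi)$ preserves this module and induces $T_\lambda(t_\lambda)$ on $V$. Thus for $g\in K_Lt_\lambda K_L$, the operator $T_\lambda(g)$ is $\delta_\lambda(g)$ times the reduction of $\varpi^{-\langle\nu,\lambda\rangle}\pr(g)$. The highest weight matrix coefficient of $u\mu(\varpi)$ is $\varpi^{\langle\nu,\mu\rangle}$, and the claim follows.
\end{proof}

The Satake isomorphism is needed even to define supersingularity. We include its proof, which is now short.

\begin{lemma}\label{satakeiso}
The map $\cS$ is injective, and its image is spanned by the $\tau_\lambda$ with $\lambda\in\Lambda_L$. If $J$ is a component of $L$ and $\lambda\in\Lambda_L\cap\bbZ J^\vee$, then $\cS^{-1}(\tau_\lambda)$ lies in the span $\cH_J$ of the $T_\mu$ with $\mu\in\Lambda_L\cap\bbZ J^\vee$.
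\end{lemma}

\begin{proof}
By \cite[(4.4.4)]{BT}, $\cS(T_\lambda)$ is the sum of $\tau_\lambda$ and a combination of $\tau_\mu$ with $\mu>\lambda$, in the order defined by $\Pi_L^\vee$. By Lemma \ref{coefficient}, the coefficient of $\tau_\mu$ is either zero or the sum of $\delta_\lambda(ut_\mu)$ over $u\in U_{L,0}^-\backslash U_L^-$. Suppose $\langle\alpha,\mu\rangle>0$ for some $\alpha\in\Pi_L$. The pro-$p$ group $u_{-\alpha}(\varpi^{-1}\cO)$ acts on these cosets by right translation, without fixed points and preserving the summand. So the sum vanishes, and only $\mu\in\Lambda_L$ occur. Finally, there are finitely many $\mu\in\Lambda_L$ with $\mu\ge\lambda$, and they lie in $\bbZ J^\vee$ if $\lambda$ does. Both claims follow by triangularity.
\end{proof}

In particular, $\cH_L(V)$ is commutative. For each component $J$ and each $\alpha\in J$, fix $\lambda_\alpha\in\bbZ J^\vee$ with $\langle\alpha,\lambda_\alpha\rangle<0$ and $\langle J\smallsetminus\{\alpha\},\lambda_\alpha\rangle=0$. We make this choice depend only on $\alpha$ and $J$, and put
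$$\varphi_\alpha=\cS^{-1}(\tau_{\lambda_\alpha})\in\cH_J,\qquad z_\alpha=t_{\lambda_\alpha}^{-1}\in H_J.$$

\begin{defn}
A representation $\sigma\in\Irr(\tL)$ is \emph{supersingular} if $\chi(\varphi_\alpha)=0$ for all $\alpha\in\Pi_L$, whenever $V$ is a weight and $\chi$ is an eigencharacter of $\cH_L(V)$ on $\Hom_{K_L}(V,\sigma)$.
\end{defn}

This is the definition of \cite[\S4.1]{KP}. Any $\lambda_\alpha\in X_*(T)$ negative on $\alpha$ and orthogonal to $\Pi_L\smallsetminus\{\alpha\}$ is allowed there. The choice is immaterial, since suitable positive multiples of two choices differ by a central cocharacter, which gives a unit of $\cH_L(V)$.

If $\alpha\in\Pi_L\smallsetminus\Pi_M$, then $t_{\lambda_\alpha}$ is central in $\tM$. By transitivity and the injectivity of $\cS_M^T$, the function $\cS_L^M(\varphi_\alpha)$ is supported on $K_Mt_{\lambda_\alpha}$ and is the identity at $t_{\lambda_\alpha}$. Hence
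\begin{equation}\label{eigen}
(f\varphi_\alpha)_M=z_\alpha\circ f_M\qquad\text{for }f\in\Hom_{K_L}(V,\Ind_M^L\rho).
\end{equation}

\section{Parabolic Induction}

Fix $L$ and write $\cI=\cI_L$. For $g\in\tL$, the Hecke operator $\sfh_g$ acts on the $\cI$-invariants of any representation by $\sfh_gx=\sum_{g'\in\cI g\cI/\cI}g'x$.

\subsection{The big cell}
Let $M\subset L$, $N=N_M^L$ and $P=MN$, and let $\rho$ be a representation of $\tM$. For $x\in\rho$, let $\xi_x\in\Ind_M^L\rho$ be the function supported on $\tP^-N_0$ with constant value $x$ on $N_0$. Since $\cI=(\cI\cap N^-)\cI_MN_0$, the function $\xi_x$ is fixed by $\cI$ if $x$ is fixed by $\cI_M$. For $m\in\tM$, the function $m\xi_x$ is supported on $\tP^-mN_0m^{-1}$, with value $mx$ on $mN_0m^{-1}$. Therefore
\begin{equation}\label{heckebigcell}
\sum_{n\in N_0/mN_0m^{-1}}nm\,\xi_x=\xi_{mx}\qquad\text{if }mN_0m^{-1}\subset N_0.
\end{equation}
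The element $z=\prod_{\alpha\in\Pi_L\smallsetminus\Pi_M}z_\alpha$ is central in $\tM$, and the groups $z^iN_0z^{-i}$ shrink to $1$.

\begin{lemma}\label{generation}
If a subspace $X\subset\rho$ generates $\rho$ and satisfies $zX=X$, then the $\xi_x$ with $x\in X$ generate $\Ind_M^L\rho$.
\end{lemma}

\begin{proof}
The functions supported on $\tP^-N$ form the space $C_c^\infty(N)\otimes\rho$. The $N$-translates of the $z^i\xi_x$ span $C_c^\infty(N)\otimes X$, and the $\tM$-translates of this space span $C_c^\infty(N)\otimes\rho$. The compact, totally disconnected space $P^-\backslash L$ is covered by translates of the big cell, so these functions generate everything.
\end{proof}

\subsection{Ordinary representations}\label{ordinary}
Let $\alpha$ belong to the component $J$, and let $N$ be the unipotent radical of the maximal standard parabolic subgroup of $L$ omitting $\alpha$. Both $N$ and $z_\alpha$ lie in $H_J$. On $N_0$-invariant vectors, define
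$$\sfh_\alpha x=\sum_{n\in N_0/z_\alpha N_0z_\alpha^{-1}}nz_\alpha x.$$
We have $\cI z_\alpha^i\cI=N_0z_\alpha^i\cI$ for $i\ge0$, so $\sfh_\alpha^i=\sfh_{z_\alpha^i}$ on $\cI$-invariants.

\begin{defn}
A representation of $\tL$ is \emph{$\alpha$-ordinary} if it contains an eigenvector of $\sfh_\alpha$ which is fixed by $\cI\cap H_J$ and has nonzero eigenvalue.
\end{defn}

This condition depends only on the restriction to $H_J$, and is unchanged on passing to a direct sum of copies. The group $\cI$ is generated by $\cI\cap H_J$, $\cI\cap\tT$, and elements centralizing $H_J$. It therefore preserves each eigenspace of $\sfh_\alpha$ in the $(\cI\cap H_J)$-invariants, so the eigenvector can be chosen $\cI$-invariant. In particular, an admissible $\pi$ fails to be $\alpha$-ordinary exactly when $\sfh_\alpha$ is nilpotent on $\pi^{\cI}$.

\begin{propn}\label{quotient}
Let $\pi\in\Irr(\tL)$ and $\alpha\in\Pi_L$. Then $\pi$ is $\alpha$-ordinary if and only if it is a quotient of $\Ind_M^L\rho$ for some $M$ with $\alpha\notin\Pi_M$ and some $\rho\in\Irr(\tM)$. In that case one can take $\Pi_M=\Pi_L\smallsetminus\{\alpha\}$.
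\end{propn}

\begin{proof}
Suppose $\pi$ is such a quotient, and take $0\ne x\in\rho^{\cI_M}$. By Lemma \ref{generation}, $\xi_x$ generates $\Ind_M^L\rho$, so it has nonzero image in $\pi$. By \eqref{heckebigcell} we have $\sfh_\alpha\xi_x=\xi_{z_\alpha x}$, which is a nonzero multiple of $\xi_x$.

Conversely, suppose $0\ne w\in\pi^{\cI}$ and $\sfh_\alpha w=cw$ with $c\ne0$. Let $\Pi_M=\Pi_L\smallsetminus\{\alpha\}$ and $z=z_\alpha$. Let $\rho_0=\fpb[\tM/\cI_M]$, with generator $x_0=\cI_M$. Define $\tL$-maps
$$\kappa:\fpb[\tL/\cI]\to\Ind_M^L\rho_0,\quad g\cI\mapsto g\xi_{x_0},\qquad\qquad\gamma:\fpb[\tL/\cI]\to\pi,\quad g\cI\mapsto gw.$$
Let $h$ be the endomorphism of $\fpb[\tL/\cI]$ taking $g\cI$ to the characteristic function of $g\cI z\cI$. Let $Z$ be the automorphism of $\Ind_M^L\rho_0$ induced by the action of $z$ on $\rho_0$. Then $\gamma h=c\gamma$, and $\kappa h=Z\kappa$ by \eqref{heckebigcell}. By Lemma \ref{generation}, $\Ind_M^L\rho_0$ is the increasing union of the spaces $Z^{-i}\operatorname{im}\kappa$.

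We claim that $\ker\kappa\subset\ker\gamma$. Let $b=\sum_gb_g\,g\cI$ be a finite sum with $\kappa(b)=0$. Taking the coefficient of $x_0$ in $\kappa(b)(y^{-1})$ gives
\begin{equation}\label{limit}
\sum_gb_g1_{g\cI N^-}(y)=0\qquad\text{for all }y\in\tL.
\end{equation}
The function $h^ib=\sum b_g1_{g\cI z^i\cI}$ is supported on $\Omega z^i\cI$, where $\Omega=\bigcup_ggN_0$ is compact and independent of $i$. The open sets $\cI z^i\cI z^{-i}=\cI\cdot z^i(\cI\cap N^-)z^{-i}$ increase to the closed set $\cI N^-$. By compactness, for large $i$ and all $y\in\Omega$, we have $yz^i\in g\cI z^i\cI$ if and only if $y\in g\cI N^-$. So \eqref{limit} shows that $h^ib$ vanishes on $\Omega z^i$, and hence everywhere. Thus $c^i\gamma(b)=0$, which proves the claim.

We may now define $\Psi:\Ind_M^L\rho_0\to\pi$ by $\Psi(Z^{-i}\kappa(b))=c^{-i}\gamma(b)$. This map is nonzero, and it factors through $\Ind_M^L\rho_1$, where $\rho_1=\rho_0/(z-c)\rho_0$. Consider the subspace $\{x\in\rho_1:\Psi(\xi_x)=0\}$. It is stable under the scalar $z^{-1}$ and under every $m$ as in \eqref{heckebigcell}, hence under $\tM$. Let $\rho_2$ be the quotient of $\rho_1$ by this subspace. By Lemma \ref{generation}, $\Psi$ factors through $\Ind_M^L\rho_2$. The map $x\mapsto\Psi(\xi_x)$ is injective on $\rho_2$, commutes with $\mu_2$, and takes $\rho_2^{\cI_M}$ into $\pi^{\cI}$. So $\rho_2$ is nonzero, genuine and admissible. If $\rho$ is an irreducible subrepresentation of $\rho_2$, then $\Psi$ maps $\Ind_M^L\rho$ onto $\pi$.
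\end{proof}

\subsection{Jacquet modules}

\begin{propn}\label{jacquet}
Let $M,R\subset L$ and $N'=N_R^L$, and let $\rho$ be a representation of $\tM$. Restriction of functions to $\tR$ induces an isomorphism
$$(\Ind_M^L\rho)_{N'^-}\xrightarrow{\ \sim\ }\Ind_{M\cap R}^R(\rho_{N'^-\cap M}).$$
\end{propn}

\begin{proof}
Put $N=N_M^L$, $P=MN$ and $P'=RN'$. The restriction map $\Ind_M^L\rho\to\Ind_{M\cap R}^R\rho$ is surjective by Lemma \ref{generation}. Its kernel consists of the functions whose support in $P^-\backslash L$ avoids the orbit $P^-\backslash P^-P'^-$. We first show that these functions vanish in the coinvariants.

No open subgroup of $N'^-$ fixes a point outside this orbit. Since $P'^-$ normalizes $N'^-$, it suffices to check this at $P^-w$, where $w\ne1$ has minimal length in $W_MwW_R$. Choose $\alpha\in\Pi_L$ with $w\alpha<0$. Minimality gives $\alpha\notin\Pi_R$ and $w\alpha\notin\Phi_M$. Thus $U_{-\alpha}\subset N'^-$ and $wU_{-\alpha}w^{-1}\subset N$, so no nontrivial element of $U_{-\alpha}$ fixes $P^-w$.

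Now let $\xi$ be in the kernel, and let $C\subset N'^-$ be a compact open subgroup fixing $\xi$. The support of $\xi$ is covered by finitely many compact open subsets, each of which is disjoint from one of its $C$-translates. The $C$-translates of these subsets generate a finite partition of the support. The group $C$ permutes its parts and fixes none of them. So $\xi$ is the sum of its restrictions to the parts, and these form $C$-orbits of size divisible by $p$. Hence $\xi$ vanishes in the coinvariants.

On $\Ind_{M\cap R}^R\rho$, an element $n\in N'^-$ acts by $(n\xi)(r)=(rnr^{-1})\xi(r)$, and $N'^-\subset P^-$ acts on $\rho$ through $N'^-\cap M$. So the surjection onto $\Ind_{M\cap R}^R(\rho_{N'^-\cap M})$ is $N'^-$-invariant. By Lemma \ref{generation}, its kernel is generated by the $\xi_{nx-x}$ with $x\in\rho$ and $n\in N'^-\cap M$. Such an $n$ commutes with $N\cap R$, because a positive combination of a root of $N\cap R$ and a root of $N'^-\cap M$ involves simple roots with both signs. Thus $\xi_{nx-x}=n\xi_x-\xi_x$, which vanishes in the coinvariants.
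\end{proof}

\section{A Criterion for Supersingularity}\label{sscriterion}

\subsection{Statement and necessity}\label{necessity}

\begin{thm}\label{criterion}
A representation $\sigma\in\Irr(\tL)$ is supersingular if and only if every component $J$ of $L$ satisfies the following condition:
\begin{equation}\tag{$*_J$}
H_J\text{ acts nontrivially on }\sigma,\text{ and }\sigma\text{ is not }\alpha\text{-ordinary for any }\alpha\in J.
\end{equation}
Moreover, if $\sigma$ is supersingular, then $\sigma_{N^-}=0$ for $N=N_M^L$ and every $M\subsetneq L$.
\end{thm}

\begin{proof}[Proof of necessity and of the last assertion]
Let $\sigma$ be supersingular. Each $\varphi_\alpha$ then acts nilpotently on the finite-dimensional space $\Hom_{K_L}(V,\sigma)$, for every weight $V$. If $\sigma_{N^-}\ne0$, then $\sigma$ embeds in $\Ind_M^L\sigma_{N^-}$. By \eqref{eigen}, $\varphi_\alpha$ acts injectively on these spaces for $\alpha\notin\Pi_M$. Since $\sigma$ contains a weight, we get $M=L$. This proves the last assertion, and shows that no $H_J$ acts trivially.

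Suppose $\sigma$ is $\alpha$-ordinary. By Proposition \ref{quotient}, it is a quotient of $\Ind_M^L\rho$, with $\Pi_M=\Pi_L\smallsetminus\{\alpha\}$ and $\rho\in\Irr(\tM)$. Choose a weight $F_M(\nu)\boxtimes\varepsilon\subset\rho$. Adding to $\nu$ a multiple of $q-1$ times the fundamental weight of $\alpha$, we may assume $0<\langle\nu,\alpha^\vee\rangle<q$. Let $V=F_L(\nu)\boxtimes\varepsilon$, and let $f:V\to\Ind_M^L\rho$ be the map for which $f_M$ is the inclusion.

For a reduced expression $w=s_{\beta_1}\cdots s_{\beta_r}$ in $W_L$, we have
$$\nu-w\nu=\sum_i\langle\nu,\beta_i^\vee\rangle\,s_{\beta_1}\cdots s_{\beta_{i-1}}\beta_i,$$
and the roots on the right are positive. If $w\notin W_M$, the first $\beta_i$ equal to $\alpha$ shows that $w\nu\notin\nu+\bbZ\Pi_M$. In that case $f(v)(\dot w)=f_M(\overline{\dot wv})=0$ for a representative $\dot w\in K_L^*$. Since $f(v)$ is fixed by $\cI_L$ and $\tL=\bigcup_w\tM N^-\dot w\cI_L$, we obtain $f(v)=\xi_x$ with $x=f_M(\overline v)\ne0$. This function generates $\Ind_M^L\rho$, so $f$ has nonzero image in $\sigma$. By \eqref{eigen}, $f\varphi_\alpha$ is a nonzero multiple of $f$, which contradicts nilpotence.
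\end{proof}

\subsection{Truncated constant terms}
For the rest of this section, fix a component $J$ and a weight $V=F_L(\nu)\boxtimes\varepsilon$. Write $H=H_J$, $\cI=\cI_L$ and $U_J=U\cap H$. Let $\Phi_J$ be the root system spanned by $J$, with Weyl group $W_J$ and highest root $\theta$. For dominant $y\in\bbR J^\vee$, define a compact subgroup containing $U_{J,0}$ by
$$U_J(y)=\prod_{\beta\in\Phi_J^+}u_\beta\big(\varpi^{-\lfloor\langle\beta,y\rangle\rfloor}\cO\big).$$

\begin{lemma}\label{constant}
Suppose that $\langle\nu,J^\vee\rangle\ne0$, or that $\langle\theta,y\rangle\ge1$, or that $\alpha_n\in J$. Then for all $\varphi\in\cH_J$,
$$\sum_{u\in U_J(y)/U_{J,0}}v^*(\varphi(u)v)=\cS(\varphi)(1).$$
\end{lemma}

\begin{proof}
We may take $\varphi=T_\lambda$ with $\lambda\in\Lambda_L\cap\bbZ J^\vee$. If $\lambda=0$, both sides equal $1$. Otherwise every simple coroot of $J$ occurs in $\lambda$ with negative coefficient. If $\langle\nu,J^\vee\rangle\ne0$, then $\langle\nu,\lambda\rangle\ne0$, and by Lemma \ref{coefficient} all terms on both sides vanish.

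Assume $\langle\nu,J^\vee\rangle=0$. By Lemma \ref{coefficient}, the left side is the sum of $\delta_\lambda$ over $U_J(y)/U_{J,0}$. As $\varphi$ is supported on $HK_L$, the right side is the sum of $\delta_\lambda$ over $U_{J,0}^-\backslash U_J^-$. Conjugation by the longest element of $W_J$ turns the latter into the sum over $U_{J,0}\backslash U_J$. The pro-$p$ group $(\cI\cap\tT)U_{J,0}$ acts on both index sets by conjugation and preserves $\delta_\lambda$. So only the fixed cosets contribute.

We claim that the fixed cosets, left or right, are those of the $u_\theta(a)$ with $a\in\varpi^{-1}\cO$. These are clearly fixed. Conversely, by inversion it suffices to consider a nontrivial fixed coset $uU_{J,0}$. Choose $u$ to be a product of elements $u_\beta(a_\beta)$ over roots of height at least $d$, with $d$ as large as possible. Then $a_\beta\notin\cO$ for some $\beta$ of height $d$. If $\beta\ne\theta$, there is $\alpha\in J$ such that $\alpha+\beta$ is a root. The commutator of $u_\alpha(1)$ and $u$ involves only roots of height greater than $d$, and its $(\alpha+\beta)$-coordinate is $\pm a_\beta$ or $\pm2a_\beta$. Since $p$ is odd, the commutator is not in $U_{J,0}$, a contradiction. So $u=u_\theta(a)$. Invariance under $\theta^\vee(1+\varpi)$ gives $(2\varpi+\varpi^2)a\in\cO$, which proves the claim.

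Since $\delta_\lambda(1)=0$, the right side therefore equals
$$\Delta=\sum_{a\in\cO^\times/(1+\varpi\cO)}\delta_\lambda\big(u_\theta(a\varpi^{-1})\big).$$
The left side equals $\Delta$ if $\langle\theta,y\rangle\ge1$, and is zero otherwise. It remains to show that $\Delta=0$ when $\alpha_n\in J$. In this case $\theta$ is long, and $\widetilde\theta^\vee(a)\in K^*$ for $a\in\cO^\times$. So \eqref{rankone} and (C3) give
$$\delta_\lambda\big(u_\theta(a\varpi^{-1})\big)=\varepsilon\big((a,\varpi)_F\big)\,\delta_\lambda\big(\widetilde\theta^\vee(\varpi^{-1})\big).$$
As $a\mapsto(a,\varpi)_F$ is a nontrivial character of $\kk^\times$, the sum vanishes.
\end{proof}

\subsection{Sufficiency}
Let $\cN$ be the group generated by $K_T$ and the normalizer of $\tT$ in $H$. Then $W_a=\cN/K_T$ is the affine Weyl group of $\Phi_J$. It acts on $\bbR J^\vee$, with $t_\lambda$ translating by $-\lambda$. Fix $y_0$ in the alcove defined by $0<\langle\beta,y_0\rangle<1$ for $\beta\in\Phi_J^+$. This alcove determines the length function and the Bruhat order. The set
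$$W^0=\{g\in W_a:g^{-1}y_0\text{ is dominant}\}$$
consists of the minimal length representatives of $W_a/W_J$. Choose representatives $\dot g\in\cN$, with $\dot1=1$. The group $HK_L$ is the disjoint union of the sets $K_L\dot g^{-1}\cI$ for $g\in W^0$ \cite{IM}.

For $g\in W^0$, put $U(g)=U_J(g^{-1}y_0)$. The Iwahori factorization of $\dot g^{-1}\cI\dot g$ shows that this group contains $U_{L,0}$, and that its quotient by its intersection with $\cI$ is $U(g)/U_{J,0}$. Hence for every $\cI$-invariant vector $x$,
\begin{equation}\label{trace}
\sfh_{\dot g}x=\dot g\sum_{u\in U(g)/U_{J,0}}ux.
\end{equation}
Let $e_1\in\ind_{K_L}^{\tL}V$ be the function supported on $K_L$ with $e_1(1)=v$, and put $e_g=\sfh_{\dot g}e_1$. Then $e_g$ is supported on $K_L\dot g^{-1}\cI$, and $e_g(\dot g^{-1})=v$. Any $\cI$-invariant function with this support is a multiple of $e_g$, because its value at $\dot g^{-1}$ is fixed by $U_{L,0}$. So the $e_g$ form a basis of the $\cI$-invariant functions supported on $HK_L$.

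\begin{lemma}\label{triangular}
For $\varphi\in\cH_J$ and $g\in W^0$, we have
$$\varphi e_g\in\Big(\sum_{u\in U(g)/U_{J,0}}v^*(\varphi(u)v)\Big)e_g+\sum_{g'\in W^0,\ g'>g}\fpb\,e_{g'}.$$
\end{lemma}

\begin{proof}
By (C1), $\pr$ maps $\cI n\cI/\cI$ bijectively onto the corresponding set for $L$, for each $n\in\cN$. So $\sfh_n\sfh_{n'}=\sfh_{nn'}$ when the lengths add, as in the linear case \cite{IM}. For a simple reflection $s$, the operator $\sfh_{\dot s}^2$ is a combination of the $\sfh_{\dot st}$ and $\sfh_t$ with $t\in K_T$. The coefficient of $\sfh_t$ counts the cosets $k\cI\subset\cI\dot s\cI$ with $k^{-1}t\in\cI\dot s\cI$. Since $t$ normalizes $\cI$, which permutes these $q$ cosets transitively, this count is $0$ or $q$. So the $\sfh_t$ do not occur. By induction on the length of $n$, it follows that $\sfh_{\dot g}\sfh_n$ is a combination of operators $\sfh_{n'}$ with $n'\ge g$.

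The vector $\sfh_{n'}e_1$ is $\cI$-invariant and supported on $K_Ln'^{-1}\cI$. So it is a multiple of $e_{g'}$, where $g'\in W^0$ represents $n'W_J$. The projection $W_a\to W^0$ preserves the Bruhat order \cite[Proposition 2.5.1]{BB}, so $g'\ge g$. Now $\varphi e_1$ is a combination of vectors $\sfh_ne_1$, and $\varphi e_g=\sfh_{\dot g}\varphi e_1$. Hence $\varphi e_g$ is a combination of the $e_{g'}$ with $g'\ge g$. The coefficient of $e_g$ is found by evaluating at $\dot g^{-1}$, where \eqref{trace} gives the value $\sum_u\varphi(u)v$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{criterion}]
Let $\sigma\in\Irr(\tL)$ satisfy $(*_J)$. Let $f:\ind_{K_L}^{\tL}V\to\sigma$ be a nonzero map with $f\varphi=\chi(\varphi)f$ for all $\varphi\in\cH_L(V)$. We must show that $\chi(\varphi_\alpha)=0$ for $\alpha\in J$. Put $w=f(e_1)\ne0$.

Choose $m$ such that $\sfh_\alpha^mw=0$ for all $\alpha\in J$. This says that the sum of the translates of $w$ over $z_\alpha^{-m}U_{J,0}z_\alpha^m/U_{J,0}$ is zero. For all but finitely many $g\in W^0$, there is $\alpha\in J$ with $\langle\alpha,g^{-1}y_0\rangle\ge-m\langle\alpha,\lambda_\alpha\rangle$. Then $U(g)\supset z_\alpha^{-m}U_{J,0}z_\alpha^m$, and \eqref{trace} gives $f(e_g)=0$.

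We may thus choose $g\in W^0$ of maximal length with $f(e_g)\ne0$. Applying $f$ to Lemma \ref{triangular} gives
$$\chi(\varphi)=\sum_{u\in U(g)/U_{J,0}}v^*(\varphi(u)v)\qquad(\varphi\in\cH_J).$$
If Lemma \ref{constant} applies to $y=g^{-1}y_0$, we get $\chi(\varphi_\alpha)=\tau_{\lambda_\alpha}(1)=0$, as required.

Suppose it does not apply. Then $\alpha_n\notin J$, so $H$ is a special linear group. Next, $\langle\nu,J^\vee\rangle=0$, so $H\cap K^*$ fixes $w$. Finally, $g=1$, so $f(e_{s_0})=0$ for the affine simple reflection $s_0$. By \eqref{trace}, this means
$$\sum_{a\in\varpi^{-1}\cO/\cO}u_\theta(a)w=0.$$
Let $\Gamma\cong\mathrm{SL}_2(\cO)$ be the subgroup of $H$ generated by $u_\theta(\varpi^{-1}\cO)$ and $u_{-\theta}(\varpi\cO)$. The $q+1$ cosets in $\Gamma/(\Gamma\cap K^*)$ are represented by the elements $u_\theta(a)$ above and by $w_\theta(\varpi^{-1})$. The sum of the corresponding translates of $w$ is $\Gamma$-invariant, and it equals $w_\theta(\varpi^{-1})w$. So $\Gamma$ fixes $w$. The groups $\Gamma$ and $H\cap K^*$ generate $H$, so $\sigma^H\ne0$. Since $H$ is normal in $\tL$, it acts trivially on $\sigma$, contrary to $(*_J)$.
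\end{proof}

\section{Classification}

\subsection{Setup}\label{setup}
Let $\sigma$ be a supersingular representation of $\tM$. As in \cite{KP}, put
$$\Pi(\sigma)=\{\alpha\in\Pi:\langle\Pi_M,\alpha^\vee\rangle=0\text{ and }\tT\cap H_{\{\alpha\}}\text{ acts trivially on }\sigma\}.$$
Since $\sigma$ is genuine, $\alpha_n\notin\Pi(\sigma)$. Given $L\supset M$, put $A=\Pi(\sigma)\cap\Pi_L$, and let $L_\sigma$ be the Levi subgroup with simple roots $\Pi_M\sqcup A$. Then $\tL_\sigma=\tM H_A$, and $H_A$ is a product of special linear groups. Its maximal torus $\tM\cap H_A$ is generated by the groups $\tT\cap H_{\{\alpha\}}$ with $\alpha\in A$. So $\sigma$ extends uniquely to a representation ${}^e\sigma$ of $\tL_\sigma$ on which $H_A$ acts trivially.

We record parabolic subgroups by their Levi factors. Thus a \emph{supersingular triple for $L$} is $\bt=(M,\sigma,R)$, with $\sigma$ as above and $M\subset R\subset L_\sigma$. Put
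$$\St_R=\Ind_R^{L_\sigma}1\Big/\sum_{R\subsetneq R'\subset L_\sigma}\Ind_{R'}^{L_\sigma}1,\qquad I_L(\bt)=\Ind_{L_\sigma}^L({}^e\sigma\otimes\St_R),\qquad E_L(\bt)=\Ind_R^L{}^e\sigma.$$
For $L=G$, the groups $M$, $R$ and $G_\sigma$ are the Levi factors of the groups $P$, $Q$ and $P(\sigma)$ of the introduction, and $I_G(\bt)=I(\tP^-,\sigma,\tQ^-)$. The representation $I_L(\bt)$ is the quotient of $E_L(\bt)$ by the sum of the $E_L(M,\sigma,R')$ with $R'\supsetneq R$, by exactness of induction.

The following is due to Gro\ss e-Kl\"onne \cite{GK} and Herzig \cite[\S7]{Her2} for split groups, and to Ly \cite[Th\'eor\`eme 3.1 and \S9]{Ly} in general. We need it only for products of special linear groups.

\begin{thm}\label{steinberg}
The generalized Steinberg representations over $\fpb$ attached to the standard parabolic subgroups of a connected reductive group over $F$ are irreducible, admissible, and pairwise nonisomorphic.
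\end{thm}

\begin{lemma}\label{base}
If $L_\sigma=L$, then $I_L(\bt)={}^e\sigma\otimes\St_R$ belongs to $\Irr(\tL)$. Among the triples with $L_\sigma=L$, it determines $\bt$ up to equivalence.
\end{lemma}

\begin{proof}
The groups $L$ and $H_A$ have the same flag varieties for the parabolic subgroups in question. So $\St_R|_{H_A}$ is the generalized Steinberg representation of $H_A$ attached to $\Pi_R\cap A$. By Theorem \ref{steinberg} it is irreducible and admissible, so its endomorphisms are scalars. Hence every $H_A$-stable subspace of ${}^e\sigma\otimes\St_R$ has the form $X\otimes\St_R$. This subspace is $\tL$-stable only if $X$ is, which gives irreducibility. The $\cI_L$-invariants lie in ${}^e\sigma\otimes\St_R^{\cI_L\cap H_A}$. The second factor is finite dimensional, so it is fixed by an open subgroup of $\cI_L$. The admissibility of $\sigma$ therefore gives that of $I_L(\bt)$.

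Let $J$ be a component of $L$. If $J\subset\Pi_M$, then $I_L(\bt)|_{H_J}$ is a sum of copies of $\sigma|_{H_J}$, so $I_L(\bt)$ satisfies $(*_J)$ by Theorem \ref{criterion}. If $J\subset A\cap\Pi_R$, then $H_J$ acts trivially. In the remaining case there is $\alpha\in J\smallsetminus\Pi_R$, and the quotient $I_L(\bt)$ of $E_L(\bt)$ is $\alpha$-ordinary by Proposition \ref{quotient}. Thus $\Pi_M$ is the union of the components satisfying $(*_J)$, and so $M$ and $A$ are determined. Restriction to $H_A$ determines $R$, by Theorem \ref{steinberg}. Finally, ${}^e\sigma\cong\Hom_{H_A}(\St_R,I_L(\bt))$.
\end{proof}

\subsection{Main results}\label{mainresults}

\begin{propn}\label{exhaustion}
Let $\pi\in\Irr(\tL)$.
\begin{enumerate}
\item The representation $\pi$ is a quotient of $E_L(\bt)$ for some supersingular triple $\bt$.
\item If $\pi$ is a quotient of $E_L(M,\sigma,R)$, then it is a quotient of $I_L(M,\sigma,R')$ for some $R'\supset R$.
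\end{enumerate}
\end{propn}

\begin{proof}
(1) Choose $R\subset L$ minimal such that $\pi$ is a quotient of $\Ind_R^L\rho$ for some $\rho\in\Irr(\tR)$. By Proposition \ref{quotient}, $\rho$ is not $\alpha$-ordinary for any $\alpha\in\Pi_R$. Let $D$ be the union of the components $J$ of $R$ such that $H_J$ acts trivially on $\rho$. Define $M$ by $\Pi_M=\Pi_R\smallsetminus D$, and put $\sigma=\rho|_{\tM}$. We have $\tR=\tM H_D$ and $\cI_R\subset\cI_MH_D$, so $\sigma\in\Irr(\tM)$. Every component $J$ of $M$ satisfies $(*_J)$, so $\sigma$ is supersingular by Theorem \ref{criterion}. Finally, $D\subset\Pi(\sigma)$ and $\rho={}^e\sigma|_{\tR}$.

(2) Choose $R'$ maximal such that $R\subset R'\subset L_\sigma$ and $\pi$ is a quotient of $E_L(M,\sigma,R')$. The quotient map kills $E_L(M,\sigma,R'')$ for every $R''\supsetneq R'$.
\end{proof}

\begin{thm}\label{classn}
For every Levi subgroup $L$, and in particular for $L=G$, the map $\bt\mapsto I_L(\bt)$ is a bijection from equivalence classes of supersingular triples for $L$ to isomorphism classes of irreducible admissible genuine representations of $\tL$.
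\end{thm}

\begin{proof}
We use induction on $|\Pi_L|$. Let $\bt=(M,\sigma,R)$ and $\bt'=(M',\sigma',R')$ be supersingular triples for $L$.

\smallskip\noindent\emph{Claim.} If $L_\sigma\ne L$ and $\Psi:E_L(\bt')\to I_L(\bt)$ is nonzero, then $M'=M$, $\sigma'\cong\sigma$, $R'\subset R$, and $\Psi$ is surjective.

\smallskip
Put $L_1=L_\sigma$ and $N=N_{L_1}^L$, so that $I_L(\bt)=\Ind_{L_1}^LI_{L_1}(\bt)$. By Frobenius reciprocity and Proposition \ref{jacquet}, $\Psi$ corresponds to a nonzero map
$$\Psi_1:\Ind_{R'\cap L_1}^{L_1}\big(({}^e\sigma')_{N^-\cap R'}\big)\longrightarrow I_{L_1}(\bt).$$
In particular $\sigma'_{N^-\cap M'}\ne0$, so $M'\subset L_1$ by the last assertion of Theorem \ref{criterion}. The roots of $N^-\cap R'$ then lie in the span of $\Pi(\sigma')$, and this group acts trivially on ${}^e\sigma'$. So the source of $\Psi_1$ is $E_{L_1}(M',\sigma',R'\cap L_1)$. Its target is irreducible by Lemma \ref{base}, so $\Psi_1$ is surjective.

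By Proposition \ref{exhaustion}(2) and the theorem for $L_1$, the triple $\bt$ is equivalent to $(M',\sigma',R'')$ for some $R''\supset R'\cap L_1$. Thus $M'=M$ and $\sigma'\cong\sigma$. It follows that $R'\subset L_{\sigma'}=L_1$, and so $R'\subset R$. Now $E_L(\bt')=\Ind_{L_1}^LE_{L_1}(\bt')$, and restriction of functions to $\tL_1$ is evaluation at $1$. Hence $\Psi=\Ind_{L_1}^L\Psi_1$, which is surjective. This proves the claim.

\smallskip\noindent\emph{Irreducibility.} By Lemma \ref{base}, $I_L(\bt)$ is nonzero, admissible and genuine, and it is irreducible if $L_\sigma=L$. Otherwise, take an irreducible subrepresentation. By Proposition \ref{exhaustion}(1), it is the image of a map $E_L(\bt')\to I_L(\bt)$. By the claim, it is all of $I_L(\bt)$.

\smallskip\noindent\emph{Surjectivity.} This follows from Proposition \ref{exhaustion} and irreducibility.

\smallskip\noindent\emph{Injectivity.} Suppose $I_L(\bt')\cong I_L(\bt)$. If $L_\sigma=L_{\sigma'}=L$, apply Lemma \ref{base}. Otherwise we may assume $L_\sigma\ne L$. The claim, applied to $E_L(\bt')\twoheadrightarrow I_L(\bt')\cong I_L(\bt)$, gives $M'=M$, $\sigma'\cong\sigma$ and $R'\subset R$. Then $L_{\sigma'}\ne L$ as well, and by symmetry $R\subset R'$.
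\end{proof}

\subsection{Corollaries}
We close by recovering two of the consequences drawn in \cite[\S4.3]{KP}. A representation in $\Irr(\tL)$ is \emph{supercuspidal} if it is not a subquotient of $\Ind_{L_1}^L\rho$ for any $L_1\subsetneq L$ and $\rho\in\Irr(\tL_1)$.

\begin{cor}
A representation $\pi\in\Irr(\tL)$ is supersingular if and only if it is supercuspidal.
\end{cor}

\begin{proof}
By descending induction on $R$, the representation $E_L(M,\sigma,R)$ has finite length, and its composition factors are the $I_L(M,\sigma,R')$ with $R'\supset R$. By Theorem \ref{classn}, any $\rho\in\Irr(\tL_1)$ is a subquotient of $\Ind_M^{L_1}\sigma$ for some supersingular $\sigma$. So $\pi$ fails to be supercuspidal exactly when its triple has $M\ne L$. On the other hand, $\pi$ is supersingular exactly when its triple is $(L,\pi,L)$.
\end{proof}

\begin{cor}
If $L$ is the Siegel Levi subgroup and $\rho\in\Irr(\tL)$, then $\Ind_L^G\rho$ is irreducible.
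\end{cor}

\begin{proof}
Write $\rho=I_L(\bt)$ with $\bt=(M,\sigma,R)$. Since $\alpha_n\notin\Pi(\sigma)$, we have $G_\sigma=L_\sigma$. Hence $\Ind_L^G\rho=I_G(\bt)$.
\end{proof}

\end{document}
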